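\documentclass[12pt]{amsart}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{hyp}{Hypothesis}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Rem}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\eps}{\epsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\uV}{\underline{V}}
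\newcommand{\oV}{\overline{V}}

\title[Monotone solutions with general common noise]{Monotone solutions of mean field games master equations: continuous data and general common noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the master equation of a monotone mean field game on the torus, with nondegenerate individual noise, has a unique monotone solution for every common noise under which finitely many uncontrolled players solve a well posed martingale problem. This covers state dependent Brownian noises, common jumps of finite or infinite activity, and additional stochastic parameters. The couplings and the solution are only continuous, in the state as well as in the measure. No strict monotonicity or strict convexity is assumed, and no additive function of the measure is left undetermined. The solution depends continuously on the data and on the noise.
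\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

This paper establishes the well-posedness of monotone mean field games (MFG) master equations in the class of continuous functions, for a general common noise. Its starting point is the work of Bertucci \cite{B}, whose existence, uniqueness and stability results for time dependent equations it extends.

\subsection*{General introduction}
The master equation of Lasry and Lions \cite{LL,CDLL} describes the value $U(t,x,m)$ of a player in the state $x$ who faces a population distributed according to $m$. It is most useful when a common noise makes the evolution of $m$ random. When the costs are monotone and smooth, and the common noise is a Brownian translation, it has a classical solution on any time interval \cite{CDLL}. We ask what remains of this result when only monotonicity and continuity are kept.

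\subsection*{Weak solutions of the master equation}
Monotone solutions were introduced by Bertucci for a finite state space \cite{B0} and then on the torus \cite{B}; see also \cite{B26}. The solutions of \cite{B} are $C^2$ in $x$. They are continuous in $m$ for first order equations, and differentiable in $m$ for second order ones. Under plain monotonicity they are unique up to a function $c(t,m)$. They are constructed for data which are at least H\"older continuous in $m$ and which are limits of smooth data. For common jumps, a smooth jump kernel and a strong monotonicity are also required.

Cardaliaguet and Souganidis \cite{CS} treated solutions which are continuous in $m$, for an additive Brownian common noise and no individual noise, again with uniqueness up to a function of $m$. Meynard \cite{Me} developed monotone solutions in the displacement monotone regime. He handles an additive common noise through a finite dimensional translation variable taken from \cite{BM}, and notes that this also applies to the solutions of \cite{B}. For data which are Lipschitz continuous in $m$, Mou and Zhang \cite{MZ} proved well-posedness with an additive common noise. Lipschitz solutions are further studied in \cite{BLL,BM}, and several of these notions are compared in \cite{LLMW}. For a recent local in time theory we refer to \cite{MZZ}.

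\subsection*{Modeling of common noise}
A Brownian translation can be removed by a change of frame. This is no longer possible when the common volatility depends on the state, or when common shocks merge or scatter the players. Equilibria are known to exist and to be unique for monotone games with Lipschitz state dependent volatilities \cite{CDL}, but we are not aware of a theory of continuous solutions of the master equation for such noises.

We describe a noise only through the way it moves $n$ players, for each $n$, as Le Jan and Raimond \cite{LR} do for stochastic flows of kernels. The additional parameters, common jumps and Brownian translations of \cite{B} then become instances of one equation.

\subsection*{Main results of the paper}
Our main result is Theorem \ref{thm:main}. Assume that the couplings are continuous and monotone, that the Hamiltonian is convex with a uniformly continuous gradient, and that the motion of finitely many \emph{uncontrolled} players is unique in law. Then the master equation has exactly one monotone solution. It is stable under uniform convergence of the data and convergence of the generators of the noise. In comparison with \cite{B}:
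\begin{itemize}
\item No derivative of $U$ enters the definition, in $m$ or in $x$. In particular we obtain the extension to continuous solutions of second order equations which is asked for in \cite[Section 7]{B}, for noises which need not be additive.
\item The function $c(t,m)$ is determined. This requires test functions which are not affine in $m$: Proposition \ref{prop:counter} shows that the definition of \cite{B} leaves it undetermined, even for smooth data.
\item Existence needs no H\"older estimate, no approximation by smooth data, no strong monotonicity and no smoothness of the jumps.
\item The passage from common jumps to a Brownian common noise, which is formal in \cite[Section 5.6]{B}, is proved.
\end{itemize}

As in \cite{B,CS}, the definition bears on the quantity $\la U(m),m-\nu\ra$. We require it to be a viscosity supersolution of an Isaacs equation, for $\nu$ a finite signed combination of Dirac masses. We do not compare two solutions directly. Instead we build smooth barriers which squeeze every solution, out of finite crowds of players in approximate equilibrium. The crowds are found by Minty's method \cite{Mi}, which was brought to MFG in \cite{FG}. The smooth functions come from the convex duality of Fleming and Vermes \cite{FV}. They are turned into functions of $m$ by integration against $m^{\otimes r}$, a device used for mean field control in \cite{CGKPR}.

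\subsection*{Structure of the paper}
Section \ref{sec:notation} defines the noises. Section \ref{sec:model} gives the assumptions and some finite dimensional tools. Monotone solutions are defined in Section \ref{sec:mon}, where the main theorem is stated. Uniqueness and stability are proved in Section \ref{sec:uniq} and existence in Section \ref{sec:exist}. Section \ref{sec:examples} returns to the equations and to the definition of \cite{B}, and Section \ref{sec:conclusion} lists what is left open.

\section{Notation and common noises}\label{sec:notation}

\begin{itemize}
\item $\cP$ is the set of probability measures on $\T^d=\R^d/\mathbb{Z}^d$, with the weak topology, and $\la\phi,\mu\ra=\int\phi\,d\mu$.
\item For a signed measure $\mu$ we set $\|\mu\|^2=\sum_{k\in\mathbb{Z}^d}\exp(-|k|)|\hat\mu(k)|^2$. This norm induces the topology of $\cP$, which is thus a compact convex subset of a Hilbert space $\mathbb{H}$. The bounded continuous function $\sk(x,x';\nu)=(\delta_x-\nu,\delta_{x'}-\nu)_{\mathbb{H}}$ satisfies
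\[
\iint \sk(x,x';\nu)\,m(dx)m(dx')=\|m-\nu\|^2,\qquad m,\nu\in\cP .
\]
\item $E$ is a compact smooth manifold without boundary, possibly a finite set or a point. It carries an additional parameter $e$, which we often omit from the arguments of functions.
\item $S_n=(\T^d)^n\times E$. The operators $\nabla$ and $\Delta$ act on the torus variables only. We fix a smooth embedding $\iota$ of $S_n$ in a Euclidean space.
\item Given weights $w\in\R^n$ and $y\in(\T^d)^n$, we write $\nu_y=\sum_jw_j\delta_{y_j}$.
\item The constants $T>0$ and $\sigma>0$ are fixed. Minima are global unless stated otherwise.
\end{itemize}

\subsection{Common noises}
\begin{Def}\label{def:noise}
A \emph{common noise} is a family of linear maps $G_n:C^\infty(S_n)\to C(S_n)$, $n\ge1$, such that:
\begin{enumerate}
\item $G_n\phi(\xi)\ge0$ whenever $\xi$ is a point of minimum of $\phi$;
\item $G_n(\phi\circ\pi)=(G_k\phi)\circ\pi$ whenever $\pi(x,e)=(x_{i_1},\dots,x_{i_k},e)$ with distinct indices.
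\end{enumerate}
We set $L_n=\sigma\Delta+G_n$. This is the generator of $n$ uncontrolled players.
\end{Def}
The second condition, which we call consistency, says that the noise treats the players alike and that its effect on some of them does not depend on the others. The following operators, and their sums, are common noises.
\begin{itemize}
\item[(a)] \emph{Additional parameter.} $G_n$ acts on $e$ only, as the generator of a finite Markov chain or of a diffusion with smooth, possibly degenerate, coefficients.
\item[(b)] \emph{Common jumps.} For $\lambda\ge0$ and a weakly continuous Markov kernel $x\mapsto\cT\delta_x\in\cP$,
\[
G_n\phi(x)=\lambda\Big(\int\phi\,d(\cT\delta_{x_1}\otimes\dots\otimes\cT\delta_{x_n})-\phi(x)\Big).
\]
\item[(c)] \emph{Brownian noise.} For a continuous matrix valued covariance kernel $C$,
\[
G_n\phi(x)=\sum_{i,j\le n}\ \sum_{a,b\le d}C_{ab}(x_i,x_j)\,\partial_{x_i^a}\partial_{x_j^b}\phi(x).
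\]
The choice $C=\beta I$ is the additive noise of \cite{CDLL} and \cite[Section 6]{B}.
\item[(d)] \emph{Jumps of infinite activity.} For a $\sigma$-finite measure $\Pi$ and a Lipschitz map $x\mapsto\gamma(x,\cdot)\in L^2(\Pi;\R^d)$,
\[
G_n\phi(x)=\int\Big(\phi\big((x_j+\gamma(x_j,\zeta))_j\big)-\phi(x)-\sum_j\gamma(x_j,\zeta)\cdot\nabla_{x_j}\phi(x)\Big)\Pi(d\zeta).
\]
\end{itemize}

We record three consequences of the first condition. First, $G_n1=0$. Second, for any $\xi$, a smooth $\phi$ differs from its tangent affine function of $\iota$ at $\xi$ by at most $C\|\phi\|_{C^2}|\iota-\iota(\xi)|^2$. Hence
\begin{equation}\label{eq:C2}
\|G_n\phi\|_\infty\le C\|\phi\|_{C^2},
\end{equation}
where $C$ depends on $G_n$ only through bounds on $G_n\iota_a$ and $G_n(\iota_a\iota_b)$. Third, for a smooth convex function $\Theta$,
\begin{equation}\label{eq:jensen}
G_n\big[\Theta(\phi_1,\dots,\phi_k)\big]\ge\sum_i\partial_i\Theta(\phi_1,\dots,\phi_k)\,G_n\phi_i .
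\end{equation}

\subsection{Test functions and optimality conditions}
A \emph{test function} is a function on $[0,T]\times\cP\times S_n$ of the form
\[
\Psi(t,m,y,e)=\int\phi(t,x,y,e)\,m^{\otimes r}(dx),\qquad\phi\in C^\infty([0,T]\times S_{r+n}),\quad r\ge0 .
\]
Its intrinsic derivative is $D_m\Psi=\nabla\frac{\delta\Psi}{\delta m}$, a vector field on $\T^d$. We set
\[
\cL\Psi=\int L_{r+n}\phi\;dm^{\otimes r}.
\]
This function is continuous, by \eqref{eq:C2}. By consistency it is unchanged when dummy variables are added to $\phi$.

\begin{Lemma}\label{lem:max}
The function $\cL\Psi$ does not depend on the choice of $\phi$. At a point of minimum of $\Psi$ with $t<T$,
\[
\partial_t\Psi\ge0,\qquad\cL\Psi\ge0,\qquad\nabla_y\Psi=0,\qquad D_m\Psi=0\quad m\text{-a.e.}
\]
\end{Lemma}
\begin{proof}
The last identity follows by differentiating along $(Id+hb)_\#m$, so only the claims on $\cL$ need a proof. Fix $t$. For $\psi\in C(S_{r+n})$, let $\psi^N\in C(S_{N+n})$ be the average of $\psi(x_{i_1},\dots,x_{i_r},y,e)$ over distinct indices in $\{1,\dots,N\}$. It differs by $O(1/N)$ from $\int\psi\,dm_x^{\otimes r}$, where $m_x$ is the empirical measure of $x$. By consistency, $L_{N+n}\phi^N=(L_{r+n}\phi)^N$, and this is nonnegative at the points of minimum of $\phi^N$.

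If $\Psi(t,\cdot)$ has a strict minimum at $(m_0,y_0,e_0)$, the corresponding points $(m_x,y,e)$ converge to it. Hence $\int L_{r+n}\phi\,dm_0^{\otimes r}\ge0$ there. Any minimum is made strict by adding $\eps(\|m-m_0\|^2+|\iota(y,e)-\iota(y_0,e_0)|^2)$, and we then let $\eps\to0$. Applying this to $\pm\phi$ when $\phi$ represents the zero function proves the first claim.
\end{proof}

\section{Main model and preliminaries}\label{sec:model}

\subsection{The master equation}
We study the following equation for $U(t,x,m,e)$ on $[0,T]\times\T^d\times\cP\times E$:
\begin{equation}\label{me}
\begin{aligned}
&-\partial_tU-\cL U+H(x,\nabla_xU)\\
&\qquad+\int D_mU(t,x,m,x')\cdot D_pH\big(x',\nabla_xU(t,x',m)\big)\,m(dx')=f(x,m),\\
&U(T,x,m)=g(x,m).
\end{aligned}
\end{equation}
The functions $H$, $f$ and $g$ may depend on $e$. Time is reversed with respect to \cite{B}, where $g$ is called $U_0$. In example (b), for instance,
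\[
\cL U=\sigma\Delta_xU+\sigma\Big\la\frac{\delta U}{\delta m},\Delta m\Big\ra+\lambda\big(\cT^*U(t,\cdot,\cT m)-U\big).
\]

\begin{hyp}\label{hyp:data}
The functions $H$ and $D_pH$ are continuous, $H$ is convex in $p$, and $D_pH$ is uniformly continuous in $p$, uniformly in the other variables. The functions $f$ and $g$ are continuous and, for all $m,\nu\in\cP$ and $e\in E$,
\[
\la f(m)-f(\nu),m-\nu\ra\ge0,\qquad\la g(m)-g(\nu),m-\nu\ra\ge0 .
\]
\end{hyp}

\begin{hyp}\label{hyp:noise}
For every $n$ and every initial law on $S_n$, the martingale problem for $L_n$ on $C^\infty(S_n)$ has a unique c\`adl\`ag solution in law.
\end{hyp}

Hypothesis \ref{hyp:data} allows the Hamiltonians with $0<D^2_{pp}H\le C$ used for existence in \cite{B}, as well as $|p|^q$ for $1<q\le2$. Hypothesis \ref{hyp:noise} is linear and finite dimensional, and is discussed in Section \ref{sec:examples}.

We write $H^*(x,a)=\sup_p\{-a\cdot p-H(x,p)\}$ for the cost of the drift $a$. It is bounded from below. For each $\eta>0$ there is $C_\eta$ such that
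\begin{align}
H(p+h)&\le H(p)+D_pH(p)\cdot h+\eta|h|+C_\eta|h|^2,\label{eq:H1}\\
|a+D_pH(p)|^2&\le2\eta^2+8C_\eta\big(H^*(a)+a\cdot p+H(p)\big).\label{eq:H2}
\end{align}
The first inequality comes from the uniform continuity of $D_pH$. The second follows by inserting the first in the definition of $H^*$ and optimizing in $h$. By compactness there is also $M_\eta\ge1$ such that
\begin{equation}\label{eq:fg}
|f(x,m)-f(x,\nu)|+|g(x,m)-g(x,\nu)|\le\eta+M_\eta\|m-\nu\|^2 .
\end{equation}
Both hypotheses are in force until the end of Section \ref{sec:exist}.

\subsection{Controlled processes}
A \emph{controlled process} on $[t_0,T]$ is an adapted c\`adl\`ag process $\xi$ in $S_n$, together with a progressive drift $\alpha$ in $\R^{nd}$, such that $\E\int|\alpha|^2dt<\infty$ and
\[
M^\phi_t=\phi(\xi_t)-\int_{t_0}^t(L_n\phi+\alpha_s\cdot\nabla\phi)(\xi_s)\,ds
\]
is a martingale for every smooth $\phi$.

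\begin{Lemma}\label{lem:girsanov}
\emph{(i)} Let $\xi$ have drift $\alpha$ under $\PP$. Let $\alpha'$ be a bounded progressive process such that $\int|\alpha'-\alpha|^2dt$ is bounded. Then there is an equivalent probability $\QQ$ under which $\xi$ has the same initial law and drift $\alpha'$, and for every bounded random variable $Y$,
\begin{equation}\label{eq:TV}
|\E^\QQ Y-\E^\PP Y|\le\|Y\|_\infty\Big(\frac1{2\sigma}\E^\PP\int|\alpha'-\alpha|^2dt\Big)^{1/2}.
\end{equation}

\emph{(ii)} For a bounded Borel feedback $\beta$ and a given initial law, a process with drift $\beta(t,\xi_t)$ exists and is unique in law.
\end{Lemma}
\begin{proof}
The predictable bracket of $M^\phi$ has density $L_n\phi^2-2\phi L_n\phi$, which is at least $2\sigma|\nabla\phi|^2$ by \eqref{eq:jensen}. Add these bounds for $\phi=s^{-1}\cos(s\psi)$ and $\phi=s^{-1}\sin(s\psi)$. By It\^o's formula, the brackets of the two continuous parts add up to that of the continuous part of $M^\psi$. The squared jumps add up to at most $\sum_t\min(|\psi(\xi_t)-\psi(\xi_{t-})|^2,4s^{-2})$, which tends to $0$ in $L^1$ as $s\to\infty$. So the bracket of the continuous part of $M^\psi$ alone has density at least $2\sigma|\nabla\psi|^2$.

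Let $M$ be the continuous martingale part of $\iota(\xi)$, let $d\la M\ra=c\,dt$, and let $A$ be the Jacobian matrix of $\iota$ at $\xi$ in the torus variables. Taking for $\psi$ the linear functions of $\iota$ gives $c\ge2\sigma AA^\top$. Set $\theta=\alpha'-\alpha$ and $\vartheta=c^+A\theta$, where $c^+$ is the pseudo-inverse. Then $c\vartheta=A\theta$ and $\vartheta\cdot c\vartheta\le|\theta|^2/(2\sigma)$. The continuous martingale $N=\int\vartheta\cdot dM$ thus satisfies
\[
d\la N,M^\phi\ra=\theta\cdot\nabla\phi(\xi)\,dt,\qquad d\la N\ra\le\frac{|\theta|^2}{2\sigma}\,dt .
\]
By Girsanov's theorem, $\QQ=\exp(N_T-\frac12\la N\ra_T)\PP$ gives the drift $\alpha'$. The entropy of $\PP$ relative to $\QQ$ is $\frac12\E^\PP\la N\ra_T$, so \eqref{eq:TV} is Pinsker's inequality.

Existence in (ii) follows from (i) with $\alpha=0$. For uniqueness, let $\PP$ be a solution on the canonical space and apply (i) with $\alpha'=0$. By Hypothesis \ref{hyp:noise}, $\QQ$ is the law of the uncontrolled process. Moreover $d\PP/d\QQ$ is the stochastic exponential of $\int(c^+A\beta)\cdot dM'$, where $M'=M-\la M,N\ra$ is the continuous martingale part of $\iota(\xi)$ under $\QQ$. This depends only on $\QQ$ and $\beta$.
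\end{proof}

We also use the superposition principle of Kurtz and Stockbridge \cite[Section 1]{KS}, for the controlled generator $L_n\phi+a\cdot\nabla\phi$. In our setting it reads as follows. \emph{Let $(\rho_t)_{t\in[t_0,T]}$ be a weakly continuous family of probability measures on $S_n$, and let $\beta\in L^2(\rho_t\,dt)$. If
\begin{equation}\label{eq:FP}
\frac d{dt}\la\phi,\rho_t\ra=\la L_n\phi+\beta(t,\cdot)\cdot\nabla\phi,\rho_t\ra\qquad\text{for all }\phi\in C^\infty(S_n)
\end{equation}
in the sense of distributions, then there is a controlled process with drift $\beta(t,\xi_t)$ and marginals $\rho_t$.}

\subsection{Bellman equations in finite dimension}
Let $F(t,\xi,P)$, defined on $[0,T]\times S_n\times\R^{nd}$, satisfy the conditions imposed on $H$ in Hypothesis \ref{hyp:data}. Let $\Gamma\in C(S_n)$ and consider
\begin{equation}\label{eq:HJB}
-\partial_t\phi-L_n\phi+F(t,\xi,\nabla\phi)=0,\qquad\phi(T)=\Gamma .
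\end{equation}
A \emph{subsolution} (resp.\ \emph{supersolution}) of such an equation is always a $C^\infty$ function on $[0,T]\times S_n$ which satisfies both relations with $\le$ (resp.\ $\ge$). The \emph{cost} of a controlled process is $\E[\int_{t_0}^TF^*(t,\xi_t,\alpha_t)dt+\Gamma(\xi_T)]$. For a subsolution $\phi$, the martingale property gives
\begin{equation}\label{eq:verif}
\text{cost}-\E\phi(t_0,\xi_{t_0})\ge\E\int_{t_0}^T\big(F^*(\alpha)+\alpha\cdot\nabla\phi+F(\nabla\phi)\big)dt .
\end{equation}
For a supersolution the reverse inequality holds. The integrand is nonnegative, and it vanishes for the feedback $\alpha=-D_PF(\nabla\phi)$.

\begin{Prop}\label{prop:HJB}
There is a continuous function $v$, called the \emph{value} of \eqref{eq:HJB}, which is a uniform limit of subsolutions from below and of supersolutions from above. For every $t_0$ and every law $\rho$ on $S_n$, $\la v(t_0),\rho\ra$ is the infimum of the costs of the processes with bounded drift and initial law $\rho$.
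\end{Prop}
\begin{proof}
Let $\underline v$ be the supremum of the subsolutions and $\overline v$ the infimum of the supersolutions. These classes contain $-C(1+T-t)$ and $C(1+T-t)$ respectively, and $\underline v\le\overline v$ by \eqref{eq:verif} and its reverse. Fix $(t_0,\xi_0)$ and let $a=\underline v(t_0,\xi_0)$.

\emph{Step 1: some process starting from $(t_0,\xi_0)$ has cost at most $a$.}
Consider triples $(A,P,B)$ of continuous functions, with $A$ and $P$ defined on $[0,T]\times S_n$ and $B$ on $S_n$. The set $\mathcal O=\{F(P)<A,\ B<\Gamma\}$ is open and convex. It does not meet the convex set of the triples $j\phi=(\partial_t\phi+L_n\phi,\nabla\phi,\phi(T))$ with $\phi(t_0,\xi_0)\ge a$, because a strict subsolution can be raised by a constant. By the Hahn--Banach theorem there is a nonzero functional
\[
\Lambda(A,P,B)=\int B\,d\rho_T-\int A\,d\rho-\int P\cdot dJ,
\]
given by finite measures, whose values on $\mathcal O$ do not exceed its values on the second set.

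The linear map $\phi\mapsto\Lambda(j\phi)$ is bounded below on a half space, so $\Lambda(j\phi)=c\,\phi(t_0,\xi_0)$ with $c\ge0$. If $c=0$, then $\Lambda\le0$ on the open set $\mathcal O$, while $\Lambda$ vanishes at its point $j(-C(1+T-t))$. This is impossible, so we may take $c=1$. Then $\Lambda\le a$ on $\mathcal O$. It follows that $\rho,\rho_T\ge0$ and that
\[
\int\Gamma\,d\rho_T-\int F(P)\,d\rho-\int P\cdot dJ\le a\qquad\text{for every continuous }P .
\]
Since $|F(P)|\le C(1+|P|^2)$, we get $J=\beta\rho$ with $\beta\in L^2(\rho)$, and the inequality extends to bounded Borel $P$. Hence $\int\Gamma d\rho_T+\int F^*(\beta)d\rho\le a$.

The identity $\Lambda(j\phi)=\phi(t_0,\xi_0)$, applied to functions of $t$, shows that $\rho=\mathbf 1_{[t_0,T]}\rho_t\,dt$ with probability measures $\rho_t$. Applied to all $\phi$, it shows that a version of $(\rho_t)$ solves \eqref{eq:FP} and joins $\delta_{\xi_0}$ to $\rho_T$. The superposition principle gives the process.

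\emph{Step 2: reduction to a bounded drift.}
Subtracting a constant from $F$, we may assume that $F^*\ge1$. Then $|\alpha|^2\le CF^*(\alpha)$. Stop the process of Step 1 when $\int F^*(\alpha)dt$ reaches $K$, and continue it with the feedback $-D_PF(\cdot,0)$. This is the usual concatenation with a well posed martingale problem \cite[Chapter 4]{EK}. The cost increases by $O(1/K)$, and $\int F^*(\alpha)dt$ is now bounded.

Where $F^*(\alpha)\le k$, let $q_k$ maximize $-\alpha\cdot P-F(P)-|P|^2/(2k)$. Elsewhere let $q_k=0$. Set $\alpha_k=-D_PF(q_k)$. In the first case $\alpha_k=\alpha+q_k/k$ and
\[
F^*(\alpha_k)=-\alpha_k\cdot q_k-F(q_k)\le F^*(\alpha)-|q_k|^2/k,
\]
so that $|q_k|\le k$ and $|\alpha_k-\alpha|^2\le F^*(\alpha)/k$. In the second case $F^*(\alpha_k)=\min F^*$ and $|\alpha_k-\alpha|^2\le CF^*(\alpha)$. Thus $F^*(\alpha_k)\le F^*(\alpha)$, and $\int|\alpha_k-\alpha|^2dt$ is bounded and tends to $0$. We apply \eqref{eq:TV} to $Y=\int F^*(\alpha)dt+\Gamma(\xi_T)$. Given $\gamma>0$, we obtain a process of cost less than $a+\gamma$ whose drift is $-D_PF(t,\xi_t,q_t)$, with $q$ valued in a fixed ball.

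\emph{Step 3: $\overline v=\underline v$.}
For a kernel $\pi(t,\xi;dq)$ on this ball, let $b^\pi$ and $c^\pi$ be the $\pi$-averages of $-D_PF(q)$ and of $q\cdot D_PF(q)-F(q)$. By convexity,
\begin{equation}\label{eq:minor}
F(P)\ge-b^\pi\cdot P-c^\pi\qquad\text{for all }P .
\end{equation}
Let $\pi$ be the conditional law of $q_t$ given $\xi_t$. The marginals $\rho_t$ of the process of Step 2 solve \eqref{eq:FP} with $\beta=b^\pi$. By superposition, the process with feedback $b^\pi$ satisfies $\E[\int c^\pi dt+\Gamma]<a+\gamma$. By the theorems of Lusin and Dugundji, we can make $\pi$ continuous by changing it on a set of arbitrarily small $\rho_t\,dt$-measure. By Lemma \ref{lem:girsanov}, the last inequality is preserved.

Now apply Step 1 to the Hamiltonian $-b^\pi\cdot P+c^\pi$ and the terminal datum $-\Gamma$. The only drift of finite cost is $b^\pi$. So this linear equation has a subsolution $\psi$ with $\psi(t_0,\xi_0)>-a-\gamma$. By \eqref{eq:minor}, $-\psi$ is a supersolution of \eqref{eq:HJB}. Hence $\overline v=\underline v=:v$. This function is both upper and lower semicontinuous.

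\emph{Step 4: uniform approximation.}
By compactness, $v$ is uniformly close to a maximum of finitely many subsolutions, and to a minimum of finitely many supersolutions. Given such functions $\phi_1,\dots,\phi_K$ and $s\ne0$, set
\[
\phi=\frac1s\log\Big(\frac1K\sum_i\exp(s\phi_i)\Big),\qquad\theta_i=\frac{\exp(s\phi_i)}{\sum_l\exp(s\phi_l)} .
\]
The first derivatives of $\phi$ are the $\theta$-averages of those of the $\phi_i$. For subsolutions and $s>0$, $\phi$ is a subsolution, by \eqref{eq:jensen} and the convexity of $F$. For supersolutions and $s<0$, let $\Sigma=\sum\theta_i|\nabla\phi_i-\nabla\phi|^2$. Then \eqref{eq:jensen} and \eqref{eq:H1} give
\[
-L_n\phi\ge-\sum\theta_iL_n\phi_i+\sigma|s|\Sigma,\qquad F(\nabla\phi)\ge\sum\theta_iF(\nabla\phi_i)-\eta^2-(1+C_\eta)\Sigma .
\]
So $\phi+\eta^2(T-t)$ is a supersolution once $\sigma|s|\ge1+C_\eta$. Letting $|s|\to\infty$ and $\eta\to0$ proves the first claim. The second follows from \eqref{eq:verif} and its reverse.
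\end{proof}

\section{Monotone solutions}\label{sec:mon}

Fix $n\ge1$ and weights $w\in(\R\setminus\{0\})^n$, of arbitrary signs and total mass. To a function $U$ we associate
\[
W_U(t,m,y,e)=\la U(t,\cdot,m,e),m-\nu_y\ra .
\]
For a test function $\Psi$ we set
\begin{equation}\label{eq:isaacs}
\begin{aligned}
\cI_w\Psi={}&-\partial_t\Psi-\cL\Psi+\la H(\cdot,D_m\Psi),m\ra\\
&-\sum_jw_jH\big(y_j,-w_j^{-1}\nabla_{y_j}\Psi\big)-\la f(m),m-\nu_y\ra .
\end{aligned}
\end{equation}
For positive weights, this is the Isaacs operator of a zero-sum game in which one side steers $m$, the other steers the players $y_j$, and both are subject to the same common noise.

\begin{Def}\label{def:mon}
A continuous function $W$ on $[0,T]\times\cP\times S_n$ is a \emph{$w$-supersolution} if $W(T)\ge\la g(m),m-\nu_y\ra$ and if, for every test function $\Psi$, we have $\cI_w\Psi\ge0$ at every point of minimum of $W-\Psi$ with $t<T$.

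A continuous function $U$ is a \emph{monotone solution} of \eqref{me} if $U(T)=g$ and $W_U$ is a $w$-supersolution for every $n$ and every $w$.
\end{Def}
As in Lemma \ref{lem:max}, it is enough to consider points of strict minimum. The definition is consistent with the equation.

\begin{Prop}\label{prop:consistent}
A test function $U(t,x,m,e)$ is a monotone solution if and only if it satisfies \eqref{me} pointwise.
\end{Prop}
\begin{proof}
Let $r$ be the left side minus the right side of \eqref{me}, and let $h(x')=\la D_mU(t,\cdot,m,x'),m-\nu_y\ra$. We have $D_mW_U=\nabla_xU+h$ and, by consistency, $\cL W_U=\la\cL U,m-\nu_y\ra$. Hence
\[
\cI_wW_U=\la r,m-\nu_y\ra+\big\la H(\nabla_xU+h)-H(\nabla_xU)-D_pH(\nabla_xU)\cdot h,\,m\big\ra .
\]
If $r=0$, this is nonnegative. By Lemma \ref{lem:max}, $\cI_w\Psi\ge\cI_wW_U$ at the points of minimum of $W_U-\Psi$ with $t<T$, so $U$ is a monotone solution. Conversely, take $\Psi=W_U$, a finitely supported $m$, and $\nu_y=m\pm\eps\delta_x$. We obtain $\mp\eps\,r(t,x,m)+o(\eps)\ge0$. So $r=0$, by density.
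\end{proof}
The direct implication uses only the maximum principle. It applies in the same way to the classical solutions of the equations in \cite{B,CDLL}. We can now state our main result.

\begin{Theorem}\label{thm:main}
Assume Hypotheses \ref{hyp:data} and \ref{hyp:noise}.
\begin{enumerate}
\item[(i)] Equation \eqref{me} has a unique monotone solution $U$. For all $t$ and $e$, the map $m\mapsto U(t,\cdot,m,e)$ is monotone.
\item[(ii)] Let $U_k$ be monotone solutions for constants $\sigma_k$, common noises $G^k$ and continuous data $H_k,f_k,g_k$, which need not satisfy the hypotheses. Suppose that $\sigma_k\to\sigma$, that $G_n^k\phi\to G_n\phi$ uniformly for each $n$ and each smooth $\phi$, and that $(H_k,f_k,g_k)\to(H,f,g)$ locally uniformly. Then $U_k\to U$ uniformly.
\end{enumerate}
\end{Theorem}

\section{Uniqueness and stability of monotone solutions}\label{sec:uniq}

A \emph{barrier} for the weights $w$ is a test function $\Psi$ such that $\cI_w\Psi<0$ everywhere and $\Psi(T)<\la g(m),m-\nu_y\ra$. If $W$ is a $w$-supersolution, then $W-\Psi$ can only reach its minimum at $t=T$. Therefore
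\begin{equation}\label{eq:comp}
W\ge\Psi .
\end{equation}
The aim of this section is to build barriers which determine $U$.

\subsection{Finite crowds in approximate equilibrium}
A \emph{crowd} consists of positive weights $w_1,\dots,w_n$ of sum $1$ and continuous functions $q_j:[0,T]\times S_n\to\R^d$. Its $j$-th member, located at $z_j$, uses the drift $b_j=-D_pH(z_j,q_j)$ and pays $\ell_j=H^*(z_j,b_j)=-b_j\cdot q_j-H(z_j,q_j)$. We set
\[
\cA=\partial_t+\cL+\sum_jb_j\cdot\nabla_{z_j}.
\]
Let $v(t,x,z,e)$ and $\chi(t,z,e)$ be the values, in the sense of Proposition \ref{prop:HJB}, of
\begin{align}
-\cA v+H(x,\nabla_xv)&=f(x,\nu_z),&v(T)&=g(x,\nu_z),\label{eq:v}\\
-\cA\chi&=\sum_jw_j\ell_j+\la f(\nu_z),\nu_z\ra,&\chi(T)&=\la g(\nu_z),\nu_z\ra .\label{eq:chi}
\end{align}
Thus $v$ is the value of an outside player who observes the crowd without influencing it, and $\chi$ is the average cost of the crowd.

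Fix $(t_0,m_0,e_0)\in[0,T]\times\cP\times E$ and define
\begin{equation}\label{eq:u}
u(x)=\int v(t_0,x,z,e_0)\,m_0^{\otimes n}(dz).
\end{equation}
To treat running and terminal costs together, let $d\bar t=dt+\delta_T$ on $[t_0,T]$, and let $f_t=f$ for $t<T$ and $f_T=g$.

A \emph{pair of outsiders} is a controlled process $(X^1,X^2,Z,e)$ in $S_{n+2}$, with initial law $m_0^{\otimes(n+2)}\otimes\delta_{e_0}$, in which $Z$ has the drifts $b_j$ and $X^1,X^2$ have arbitrary bounded drifts $\alpha^1,\alpha^2$. Its \emph{regret} and its \emph{discrepancy} are
\begin{align*}
R&=\frac12\sum_{i=1,2}\E\Big[\int H^*(X^i,\alpha^i)\,dt+\int f_t(X^i,\nu_Z)\,d\bar t\Big]-\la u,m_0\ra\ \in[0,\infty],\\
\cD&=\E\int\sk(X^1,X^2;\nu_Z)\,d\bar t .
\end{align*}
The next result provides a crowd which is nearly optimal, and whose distribution is reproduced by all nearly optimal outsiders.

\begin{Prop}\label{prop:crowd}
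For every $\eta>0$ there is $K_\eta\ge1$ with the following property. For every $(t_0,m_0,e_0)$ and every $\zeta>0$, there is a crowd such that
\begin{equation}\label{eq:regret}
\int\chi(t_0,z,e_0)\,m_0^{\otimes n}(dz)\le\la u,m_0\ra+\zeta,
\end{equation}
and such that every pair of outsiders satisfies
\begin{equation}\label{eq:discr}
\cD\le\eta+K_\eta R .
\end{equation}
\end{Prop}
\begin{proof}
\emph{Step 1: nearly optimal pairs are alike.}
Take any crowd and a subsolution $\uV\ge v-\gamma$ of \eqref{eq:v}. Let $\cD^\beta$ be the discrepancy of the pair in which both outsiders use the feedback $\beta=-D_pH(x,\nabla_x\uV)$. For any pair and any $\eta'>0$, \eqref{eq:verif} and \eqref{eq:H2} give
\[
\sum_{i=1,2}\E\int|\alpha^i-\beta(t,X^i,Z)|^2dt\le4T\eta'^2+16C_{\eta'}(R+\gamma).
\]
By Lemma \ref{lem:girsanov}, $|\cD-\cD^\beta|$ is at most a constant times the square root of the right side. We apply this to two pairs, let $\gamma\to0$, choose $\eta'$ small and use Young's inequality. This yields $K_\eta$, depending only on $\eta,\sigma,H,T,d$, such that any two pairs satisfy
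\begin{equation}\label{eq:twopairs}
\cD\le\cD'+\eta/2+K_\eta(R+R').
\end{equation}

\emph{Step 2: an infinite system of players.}
We index players by $(\tau,i)\in\N^2$ and call $\tau$ the type. Each type is given a finite set $I_\tau$ of players of smaller types, and a continuous function $q_\tau(t,x,z_{I_\tau},e)$. A player of type $\tau$ located at $x$ uses the drift $-D_pH(x,q_\tau)$. We arrange that, for every finite $J\subset\N^2$, the functions $q_\tau$ with $I_\tau=J$ are uniformly dense among continuous functions. This is possible because only countably many couples $(J,q)$ are needed, and they can be assigned one after the other to large enough types. For the remaining types we take $I_\tau=\emptyset$ and $q_\tau=0$.

Call a finite set $J$ \emph{closed} if $(\tau,i)\in J$ implies $I_\tau\subset J$. Every finite set lies in a closed one. For a closed set $J$, Lemma \ref{lem:girsanov} gives a unique law for the players of $J$ and the parameter, started from $m_0^{\otimes J}\otimes\delta_{e_0}$. These laws are compatible, by consistency and uniqueness. Kolmogorov's theorem then gives a process $((Z^{\tau,i}),e)$.

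Let $\mathcal H=L^2(\PP\otimes d\bar t;\mathbb H)$, and let $\mathcal K$ be the closed, convex and bounded set of its $\cP$-valued elements. For each $\tau$, the sequence $(Z^{\tau,i})_i$ is exchangeable, again by uniqueness. So the averages $\frac1N\sum_{i\le N}\delta_{Z^{\tau,i}}$ form a Cauchy sequence in $\mathcal H$. Let $\nu^\tau\in\mathcal K$ be their limit. Let $c^\tau$ be the expectation of $\int H^*dt$ for a player of type $\tau$; these numbers are bounded from below.

\emph{Step 3: an equilibrium between types.}
For $\mu,\nu\in\mathcal K$ let $B(\mu,\nu)=\E\int\la f_t(\mu_t),\nu_t\ra d\bar t$. This function is bounded, and it is affine and continuous in $\nu$. It is continuous in $\mu$, uniformly in $\nu$. Let $\mathcal C\subset\mathcal K\times\R$ be the closed convex hull of the points $(\nu^\tau,c^\tau)$. For $(\mu,c')\in\mathcal C$, the set
\[
\{(\nu,c)\in\mathcal C:\ c+B(\mu,\nu)\le c'+B(\mu,\mu)\}
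\]
is convex, closed and bounded, hence weakly compact.

These sets have the finite intersection property. Indeed, given finitely many points $(\mu_i,c_i)\in\mathcal C$, let $a_{ij}=c_j+B(\mu_i,\mu_j)-c_i-B(\mu_i,\mu_i)$. The monotonicity of $f$ and $g$ gives $a_{ij}+a_{ji}\le0$. By the minimax theorem on the simplex,
\[
\min_\theta\max_{\theta'}\theta'\cdot a\theta=\max_{\theta'}\min_\theta\theta'\cdot a\theta\le\max_{\theta'}\theta'\cdot a\theta'\le0 .
\]
For an optimal $\theta$, the point $\sum\theta_j(\mu_j,c_j)$ lies in each of the corresponding sets.

Let $(\nu^*,c^*)$ belong to all the sets. Take $(\mu,c')=(1-s)(\nu^*,c^*)+s(\nu^\tau,c^\tau)$, divide by $s$ and let $s\to0$. We obtain
\begin{equation}\label{eq:VI}
a^*:=c^*+B(\nu^*,\nu^*)\le c^\tau+B(\nu^*,\nu^\tau)\qquad\text{for every }\tau .
\end{equation}

\emph{Step 4: choice of the crowd.}
Choose a finite convex combination $\sum\theta_\tau(\nu^\tau,c^\tau)$ close to $(\nu^*,c^*)$, and then a large $N$. Let $J$ be a closed set which contains the players $(\tau,i)$ with $\theta_\tau>0$ and $i\le N$. Give these players the weights $\theta_\tau/N$. Then perturb the weights slightly, keeping their sum equal to $1$, so that all the players of $J$ have a positive weight. This defines a crowd with $\nu_Z$ close to $\nu^*$ in $\mathcal H$. Below, $o(1)$ denotes errors which these choices make as small as we wish. By construction, the left side of \eqref{eq:regret} equals $a^*+o(1)$.

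Let $\tau$ be a type with $I_\tau\subset J$. The joint law of $Z^{\tau,i}$, the crowd and the parameter is the same for all $i$ with $(\tau,i)\notin J$. Averaging over $i$ shows that the cost of such a player, seen as an outsider, is $c^\tau+B(\nu_Z,\nu^\tau)$.

Let $\oV$ be a supersolution of \eqref{eq:v} close to $v$. There are types with $I_\tau=J$ and $q_\tau$ arbitrarily close to $\nabla_x\oV$. By the reverse of \eqref{eq:verif}, their cost exceeds $\la u,m_0\ra$ by arbitrarily little. With \eqref{eq:VI}, this gives
\begin{equation}\label{eq:lower}
\la u,m_0\ra\ge\inf_\tau\{c^\tau+B(\nu_Z,\nu^\tau)\}\ge a^*-o(1),
\end{equation}
which proves \eqref{eq:regret}.

Finally, let $\theta_\tau,\theta_{\tau'}>0$. Two distinct players outside $J$, of types $\tau$ and $\tau'$, form a pair of outsiders. Its regret $R^{\tau\tau'}$ and its discrepancy $\cD^{\tau\tau'}$ do not depend on the indices of the two players. Averaging over these indices and using \eqref{eq:lower}, we find
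\begin{align*}
\sum\theta_\tau\theta_{\tau'}\cD^{\tau\tau'}&=\Big\|\sum\theta_\tau\nu^\tau-\nu_Z\Big\|_{\mathcal H}^2=o(1),\\
\sum\theta_\tau\theta_{\tau'}R^{\tau\tau'}&=\sum\theta_\tau\big(c^\tau+B(\nu_Z,\nu^\tau)\big)-\la u,m_0\ra\le o(1).
\end{align*}
Averaging \eqref{eq:twopairs} over these pairs proves \eqref{eq:discr}.
\end{proof}

\subsection{Construction of barriers}
We now add to the crowd one player of small weight $\pm\eps$. This player will detect the value of $U$ at its own position.

\begin{Prop}\label{prop:barrier}
For every $\eta>0$ there is $\eps\in(0,1)$ with the following property. For every $(t_0,m_0,e_0)$, there are a neighborhood $\mathcal N$ of this point, a function $u\in C(\T^d)$, positive weights $w\in\R^n$ of sum $1$, and barriers $\Psi_\pm$ for the weights $(w,\pm\eps)$, such that
\begin{equation}\label{eq:barrier}
\int\Psi_\pm(t,m,z,x,e)\,m^{\otimes n}(dz)\ge\mp\eps u(x)-\eps\eta\qquad\text{for }(t,m,e)\in\mathcal N,\ x\in\T^d .
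\end{equation}
There is also a barrier $\Psi_0$ for the weights $w$, affine in $m$, such that
\begin{equation}\label{eq:barrier0}
\int\Psi_0(t_0,m,z,e_0)\,m_0^{\otimes n}(dz)\ge\la u,m-m_0\ra-\eta\qquad\text{for all }m\in\cP .
\end{equation}
\end{Prop}
\begin{proof}
With the constants of \eqref{eq:fg} and of Proposition \ref{prop:crowd}, set
\[
\eta_1=\frac\eta{8+2T},\quad M=M_{\eta_1},\quad K=K_{\eta_1/M},\quad\eps=\frac1{2KM},\quad\delta=\eps M,\quad\zeta=\eps\eta_1 .
\]
Take the crowd given by Proposition \ref{prop:crowd} for $\eta_1/M$ and $\zeta$, and define $u$ by \eqref{eq:u}. Consider the following equation for $\phi(t,x,x',z,e)$:
\begin{equation}\label{eq:pair}
\begin{aligned}
&-\cA\phi+\tfrac12H(x,2\nabla_x\phi)+\tfrac12H(x',2\nabla_{x'}\phi)\\
&\qquad\qquad=\tfrac12f(x,\nu_z)+\tfrac12f(x',\nu_z)-\delta\,\sk(x,x';\nu_z),\\
&\phi(T)=\tfrac12g(x,\nu_z)+\tfrac12g(x',\nu_z)-\delta\,\sk(x,x';\nu_z).
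\end{aligned}
\end{equation}
For this equation, a pair of outsiders has the cost $\la u,m_0\ra+R-\delta\cD$. By \eqref{eq:discr} and $\delta K\le1$, this is at least $\la u,m_0\ra-\zeta$. By Proposition \ref{prop:HJB} and \eqref{eq:regret}, there are thus a subsolution $\Phi$ of \eqref{eq:pair} and a supersolution $\overline\chi$ of \eqref{eq:chi} such that, at $(t_0,e_0)$,
\[
\int\Phi\,dm_0^{\otimes(n+2)}\ge\la u,m_0\ra-2\zeta,\qquad\int\overline\chi\,dm_0^{\otimes n}\le\la u,m_0\ra+2\zeta .
\]
Let $V_+$ be a supersolution and $V_-$ a subsolution of \eqref{eq:v}, both within $\zeta$ of $v$. Define
\[
\Psi_\pm(t,m,z,y)=\la\Phi(t,\cdot,\cdot,z),m\otimes m\ra-\overline\chi(t,z)\mp\eps V_\pm(t,y,z)-2\zeta(1+T-t).
\]
At $(t_0,m_0,e_0)$, the left side of \eqref{eq:barrier} is at least $\mp\eps u(x)-(7+2T)\zeta$. Since $(8+2T)\zeta=\eps\eta$, continuity gives \eqref{eq:barrier} in a neighborhood.

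We check that $\Psi_\pm$ is a barrier. Since $w_j>0$ and $H(z_j,p)\ge-b_j\cdot p-\ell_j$,
\[
-w_jH(z_j,-w_j^{-1}\nabla_{z_j}\Psi_\pm)\le-b_j\cdot\nabla_{z_j}\Psi_\pm+w_j\ell_j .
\]
By Jensen's inequality,
\[
\la H(\cdot,D_m\Psi_\pm),m\ra\le\iint\Big(\tfrac12H(x,2\nabla_x\Phi)+\tfrac12H(x',2\nabla_{x'}\Phi)\Big)m(dx)m(dx').
\]
The last player contributes $\mp\eps H(y,\nabla_yV_\pm)$ to \eqref{eq:isaacs}. Adding the inequalities satisfied by $\Phi$, $\overline\chi$ and $V_\pm$, we get
\begin{align*}
\cI_{(w,\pm\eps)}\Psi_\pm\le{}&\la f(\nu_z)-f(m),m-\nu_z\ra\pm\eps\big(f(y,m)-f(y,\nu_z)\big)\\
&-\delta\|m-\nu_z\|^2-2\zeta .
\end{align*}
By monotonicity and \eqref{eq:fg}, this is at most $-\zeta$. The same computation with $g$ in place of $f$ gives the terminal inequality.

In the same way, $\Psi_0=\la V_-,m\ra-\overline\chi-\zeta(1+T-t)$ is a barrier for $w$. It satisfies \eqref{eq:barrier0} because $(4+T)\zeta\le\eta$.
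\end{proof}

\subsection{Proof of uniqueness and stability}
Let $U$ be a monotone solution. For the weights $(w,\pm\eps)$,
\[
\int W_U(t,m,z,x,e)\,m^{\otimes n}(dz)=\mp\eps\,U(t,x,m,e),
\]
because $\nu_z$ has mean $m$. So \eqref{eq:comp} and \eqref{eq:barrier} give
\begin{equation}\label{eq:squeeze}
|U(t,x,m,e)-u(x)|\le\eta\qquad\text{for }(t,m,e)\in\mathcal N,\ x\in\T^d .
\end{equation}
Neither $u$ nor $\mathcal N$ depends on $U$. Hence two monotone solutions differ by at most $2\eta$ everywhere, which proves uniqueness.

For Theorem \ref{thm:main} (ii), cover $[0,T]\times\cP\times E$ by finitely many neighborhoods $\mathcal N$. By \eqref{eq:C2}, whose constant is uniform in $k$, the operators \eqref{eq:isaacs} of the perturbed problems converge uniformly on each test function. The finitely many functions $\Psi_\pm$ satisfy strict inequalities on compact sets, so they are barriers for the $k$-th problem when $k$ is large. Then $U_k$ also satisfies \eqref{eq:squeeze}, and $\|U_k-U\|_\infty\le2\eta$. \qed

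\section{Existence of monotone solutions}\label{sec:exist}

We obtain $U$ as the limit of the values of an outsider who faces a crowd in approximate equilibrium. The barriers show that the limit exists.

\begin{Def}
An \emph{approximate solution} consists of a crowd, a subsolution $\uV$ and a supersolution $\oV$ of \eqref{eq:v}, and a test function $Q(t,m,z,e)$ such that, with $\bar b=-D_pH(x,\nabla_x\oV)$,
\begin{equation}\label{eq:Q}
\begin{aligned}
-\cA Q-\la\bar b\cdot D_mQ,m\ra&\ge\|m-\nu_z\|^2,\\
Q(T)&\ge\|m-\nu_z\|^2+\|\oV-\uV\|_\infty .
\end{aligned}
\end{equation}
\end{Def}
Lemma \ref{lem:max}, applied to $Q+s(T-t)$ with $s\downarrow0$, shows that $Q\ge\|\oV-\uV\|_\infty$ everywhere. The function $Q$ measures the quality of the approximation.

\begin{Lemma}\label{lem:small}
For each $(t_0,m_0,e_0)$, the infimum of $Q(t_0,m_0,z,e_0)$ over all approximate solutions and all $z$ is zero.
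\end{Lemma}
\begin{proof}
Take a crowd which satisfies \eqref{eq:discr}, and choose $\uV,\oV$ with $\oV-\uV\le\gamma$. The pair in which both outsiders use $\bar b$ has regret at most $\gamma$, hence discrepancy at most $\eta+K_\eta\gamma$. By Proposition \ref{prop:HJB}, the linear equation
\[
-\cA\phi-\bar b(t,x,z)\cdot\nabla_x\phi-\bar b(t,x',z)\cdot\nabla_{x'}\phi=\sk(x,x';\nu_z),\qquad\phi(T)=\sk(x,x';\nu_z),
\]
has a supersolution $\phi$ with $\int\phi\,dm_0^{\otimes(n+2)}\le\eta+K_\eta\gamma+\gamma$ at $(t_0,e_0)$. Then $Q=\la\phi,m\otimes m\ra+\gamma$ satisfies \eqref{eq:Q}, and $Q(t_0,m_0,z,e_0)\le\eta+(K_\eta+2)\gamma$ for some $z$.
\end{proof}

In what follows $\nu_z$ is the measure of the crowd, while $\nu_y=\sum_j\omega_j\delta_{y_j}$ for arbitrary nonzero weights $\omega$. We write $[\omega]=1+\sum_j|\omega_j|$.

\begin{Lemma}\label{lem:super}
Take an approximate solution, $\eta>0$ and $\kappa\ge[\omega]M_\eta$. Let $V_j=\uV$ if $\omega_j>0$ and $V_j=\oV$ if $\omega_j<0$. Set
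\[
\widehat W(t,m,y,z,e)=\la\oV(t,\cdot,z),m\ra-\sum_j\omega_jV_j(t,y_j,z)+\kappa Q+[\omega]\eta(1+T-t).
\]
Then $\min_z\widehat W$ is an $\omega$-supersolution, and
\begin{equation}\label{eq:What}
\kappa Q\le\widehat W-\la\uV(t,\cdot,z),m-\nu_y\ra\le(\kappa+[\omega])Q+[\omega]\eta(1+T).
\end{equation}
\end{Lemma}
\begin{proof}
The bounds follow from $0\le\oV-\uV\le Q$. Suppose that $\min_z\widehat W-\Psi$ has a minimum at a point with $t<T$. For a suitable $z$, this is a minimum of the test function $\widehat W-\Psi$. At that point, Lemma \ref{lem:max} gives
\[
-\partial_t\Psi-\cL\Psi\ge-\cA\widehat W,\qquad\nabla_{y_j}\Psi=-\omega_j\nabla_xV_j(t,y_j,z),
\]
and $D_m\Psi=\nabla_x\oV+\kappa D_mQ$ holds $m$-a.e. By convexity, $H(D_m\Psi)\ge H(\nabla_x\oV)-\kappa\bar b\cdot D_mQ$ holds $m$-a.e. The inequalities satisfied by $\uV$, $\oV$ and $Q$ then yield
\[
\cI_\omega\Psi\ge\la f(\nu_z)-f(m),m-\nu_y\ra+\kappa\|m-\nu_z\|^2+[\omega]\eta .
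\]
This is nonnegative by \eqref{eq:fg}. The terminal inequality is obtained in the same way.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
\emph{Construction of $U$.}
Fix $\eta>0$, and let $\eps$, $\mathcal N$, $u$, $w$ and $\Psi_\pm$ be given by Proposition \ref{prop:barrier} at some point. Take any approximate solution; its crowd need not be the one used for the barriers. Apply Lemma \ref{lem:super} with $\omega=(w,\pm\eps)$, so that $[\omega]\le3$, with $\eta'=\eps\eta/(3+3T)$ in place of $\eta$, and with $\kappa=3M_{\eta'}$. By \eqref{eq:comp}, $\Psi_\pm(t,m,y,e)\le\widehat W(t,m,y,z,e)$ for all $z$. We integrate the first $n$ coordinates of $y$ against $m^{\otimes n}$, and use \eqref{eq:barrier} and \eqref{eq:What}. This gives
\begin{equation}\label{eq:cauchy}
|\uV(t,x,z,e)-u(x)|\le2\eta+A_\eta Q(t,m,z,e)\qquad\text{for }(t,m,e)\in\mathcal N,
\end{equation}
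where $A_\eta=(\kappa+3)/\eps$ depends neither on the approximate solution nor on $\mathcal N$.

Given $(t,m,e)$, Lemma \ref{lem:small} provides approximate solutions and points $z_k$ such that $Q_k(t,m,z_k,e)\to0$. By \eqref{eq:cauchy}, the functions $\uV_k(t,\cdot,z_k,e)$ form a Cauchy sequence in $C(\T^d)$, whose limit does not depend on these choices. We call it $U(t,\cdot,m,e)$. Then $|U-u|\le2\eta$ on $\mathcal N$. Since $\eta$ and the base point are arbitrary, $U$ is continuous. Moreover, every approximate solution satisfies, at every point,
\begin{equation}\label{eq:error}
|\uV(t,x,z,e)-U(t,x,m,e)|\le4\eta+A_\eta Q(t,m,z,e).
\end{equation}
At $t=T$, both $|\uV-g(\cdot,\nu_z)|$ and $\|m-\nu_z\|^2$ are at most $Q$. Hence $U(T)=g$.

\emph{$U$ is a monotone solution.}
Fix weights $\omega$. Suppose that $W_U-\Psi$ has a strict minimum at $(t_0,m_0,y_0,e_0)$, with $t_0<T$. Apply Lemma \ref{lem:super} with $\kappa=[\omega](M_\eta+A_\eta)$, and let $W_\eta=\min_z\widehat W$. By \eqref{eq:What} and \eqref{eq:error},
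\[
W_\eta\ge W_U-4[\omega]\eta\qquad\text{everywhere}.
\]
By the same bounds and Lemma \ref{lem:small}, we can choose the approximate solution so that
\[
W_\eta\le W_U+(6+T)[\omega]\eta\qquad\text{at }(t_0,m_0,y_0,e_0).
\]
As $\eta\to0$, the points of minimum of $W_\eta-\Psi$ therefore converge to $(t_0,m_0,y_0,e_0)$. For small $\eta$ we have $\cI_\omega\Psi\ge0$ at these points, and the inequality passes to the limit.

\emph{$U$ is monotone.}
Let $U'$ be a continuous function such that $W_{U'}\ge\Psi_0$ for all the affine barriers of Proposition \ref{prop:barrier}. We integrate this inequality against $m_0^{\otimes n}$, use \eqref{eq:barrier0} and \eqref{eq:squeeze}, and let $\eta\to0$. We obtain
\begin{equation}\label{eq:minty}
\la U'(t_0,\cdot,m,e_0)-U(t_0,\cdot,m_0,e_0),m-m_0\ra\ge0
\end{equation}
for all $t_0,e_0,m,m_0$. By \eqref{eq:comp} we may take $U'=U$.
\end{proof}

\section{Particular structures of common noise}\label{sec:examples}

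\subsection{Noises covered by the theorem}
Every finite sum of operators of the types (a), (b), (c) and (d) satisfies Hypothesis \ref{hyp:noise}, provided that in (c) we have $C(x,x')=\sum_k\varsigma_k(x)\varsigma_k(x')^\top$ with $(\varsigma_k)_k$ Lipschitz from $\T^d$ to $\ell^2$. Indeed, every solution of the martingale problem is a weak solution of the associated stochastic differential equation \cite{K}. This equation has Lipschitz coefficients between the finitely many jumps of type (b), so its solution is pathwise unique.

Hypothesis \ref{hyp:noise} also holds in (c) for an arbitrary continuous kernel $C$. In this case $L_n$ is uniformly elliptic with continuous coefficients, and \cite[Theorem 7.2.1]{SV} applies.

\begin{Cor}
Under Hypothesis \ref{hyp:data}, equation \eqref{me} has a unique monotone solution for each of these noises. Moreover, let $U_\lambda$ be the solution for the noise in which each of the $2d$ translations by $\pm\sqrt{\beta/\lambda}$ along a coordinate axis occurs at rate $\lambda$. As $\lambda\to\infty$, $U_\lambda$ converges uniformly to the solution of the second order equation with $C=\beta I$.
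\end{Cor}
\begin{proof}
The generators converge by Taylor's formula, so Theorem \ref{thm:main} applies.
\end{proof}

\begin{Rem}
The differentiability of $H$ cannot be dropped. Take no common noise, $H(p)=|p|$, $f=0$ and $g(m)=\int\cos(2\pi x_1)\,dm$. For $b\in[-1,1]$, let
\[
U(t,m)=\exp(-4\pi^2\sigma(T-t))\int\cos\big(2\pi(x_1+b(T-t))\big)\,dm .
\]
Then $-\partial_tW_U-\cL W_U=b\la(D_mW_U)_1,m\ra$, so $\cI_wW_U\ge0$. All these functions are monotone solutions.
\end{Rem}

\begin{Rem}
Hypothesis \ref{hyp:noise} cannot be dropped either. Take $E=\T$, $H=f=0$, $g=\sin(2\pi e)$ and $G_n=b(e)\partial_e$, where $b$ is smooth away from $0$ and $b(e)=\operatorname{sign}(e)\sqrt{|e|}$ near $0$. Suppose that $U$ is a monotone solution. Taking $n=1$ and letting $w\to\mp\infty$ shows that $\min_{x,m}U$ is a viscosity supersolution, and $\max_{x,m}U$ a viscosity subsolution, of $-\partial_tu-b\,\partial_eu=0$. For small $e\ne0$ and small $T-t$, $U$ is therefore the value of $g$ at the end of the characteristic. This function is discontinuous at $e=0$, a contradiction.
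\end{Rem}

\subsection{Comparison with the original notion of monotone solution}
Consider the noise (b), with $E$ a point. The case $\lambda=0$ is the equation without common noise. In our time convention, the definition of \cite[Sections 3.3 and 5.3]{B} is the following. The function $U'$ is continuous, bounded in $C^2$ with respect to $x$, and $U'(T)=g$. For every $\phi\in C^2(\T^d)$, every measure $\nu$ and every smooth $\vartheta$, at every point of strict minimum of $\la U'(t,\cdot,m)-\phi,m-\nu\ra-\vartheta(t)$ with $t<T$,
\begin{equation}\label{eq:Bdef}
\begin{aligned}
&-\vartheta'+\big\la-\sigma\Delta U'+H(\nabla U')+\lambda\big(U'-\cT^*U'(t,\cdot,\cT m)\big)-f(m),\,m-\nu\big\ra\\
&\qquad\ge\big\la D_pH(\nabla U')\cdot\nabla(U'-\phi)-\sigma\Delta(U'-\phi),\,m\big\ra .
\end{aligned}
\end{equation}
Such a function gives the same strategies as our solution.

\begin{Prop}
Under Hypothesis \ref{hyp:data}, let $U'$ be a solution in this sense and let $U$ be given by Theorem \ref{thm:main}. Then $U'-U$ does not depend on $x$.
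\end{Prop}
\begin{proof}
Let $\Psi_0=\la\psi(t,\cdot,z),m\ra$ be an affine barrier, and suppose that $\min(W_{U'}-\Psi_0)<0$. Consider
\[
W_{U'}(t,m,z)-\Psi_0(s,m,z)+(t-s)^2/a+ct+\la\varphi,m\ra .
\]
By Stegall's lemma, as used in \cite[Sections 2.2 and 3.3]{B}, we can choose $|c|+\|\varphi\|_{C^2}\le a$ so that the minimum of this expression over $(s,z)$ has a strict minimum in $(t,m)$. For small $a$, we have $t,s<T$ at the point of minimum. We apply \eqref{eq:Bdef} with $\nu=\nu_z$, $\phi=\psi(s,\cdot,z)-\varphi$ and $\vartheta=-(t-s)^2/a-ct$.

Minimality in $s$ and $z$ gives
\[
-\vartheta'\le-\partial_s\Psi_0+c,\qquad w_j\nabla U'(z_j)=-\nabla_{z_j}\Psi_0,\qquad\la\Delta U',\nu_z\ra\le-\Delta_z\Psi_0 .
\]
The jump term in \eqref{eq:Bdef} is $\lambda$ times the expected decrease of $W_{U'}$ under a jump of $(m,z)$. By minimality, it is at most the same quantity for $\Psi_0$, plus $2\lambda a$. Finally, $H(\nabla U')-D_pH(\nabla U')\cdot\nabla(U'-\phi)\le H(\nabla\phi)$. So \eqref{eq:Bdef} yields $\cI_w\Psi_0(s,m,z)\ge-Ca$, which is a contradiction for small $a$.

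Hence \eqref{eq:minty} holds. Taking $m=m_0+s(\delta_x-m_0)$ and $s\to0$, we see that $h=(U'-U)(t_0,\cdot,m_0)$ satisfies $h\ge\la h,m_0\ra$. So $h$ is constant when $m_0$ has full support, and then for every $m_0$ by continuity.
\end{proof}

The next result explains why Definition \ref{def:mon} allows test functions which are not affine in $m$.

\begin{Prop}\label{prop:counter}
Let $\lambda=0$, $H(p)=|p|^2/2$, $f=0$ and $g(m)=\xi(m)^3$, where $\xi(m)=\int\cos(2\pi x_1)\,dm$. Then there are infinitely many solutions in the sense of \eqref{eq:Bdef}.
\end{Prop}
\begin{proof}
The function $U=\exp(-12\pi^2\sigma(T-t))\,\xi(m)^3$ is a classical solution. So it satisfies \eqref{eq:Bdef} at every point of local minimum, by the optimality conditions of \cite[Section 1.2]{B}.

Let $m_1$ be the uniform measure on the two points $0$ and $(\frac12,0,\dots,0)$. There is a closed neighborhood $\mathcal N$ of $m_1$ on which $|\xi|\le0.1$, and such that each $m\in\mathcal N$ lies on a segment of $\cP$ along which $\xi$ covers $[-0.8,0.8]$. Indeed, it suffices to join the normalized restrictions of $m$ to $\{\cos2\pi x_1>0\}$ and to its complement. For $|\xi|\le0.1$, the function $\xi^3$ lies strictly above its chord over $[-0.8,0.4]$ and strictly below its chord over $[-0.4,0.8]$.

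Let $h(t,m)$ be continuous, small and supported in $[0,T)\times\mathcal N$. Then $U'=U+h$ has the same two properties along these segments. Given $\nu$, let $\theta=1-\nu(\T^d)$. The function which is minimized in the definition is $\theta U'(t,m)-\la\phi,m-\nu\ra-\vartheta(t)$. If $\theta=0$, neither this function nor \eqref{eq:Bdef} depends on $h$. If $\theta\ne0$, the chord properties exclude a minimum with $m\in\mathcal N$. Near any other point $U'=U$, so \eqref{eq:Bdef} holds.
\end{proof}

\section{Conclusion and future perspectives}\label{sec:conclusion}

In the monotone regime, and with a nondegenerate individual noise, the master equation is well posed as soon as the motion of finitely many uncontrolled players is. Neither the form of the common noise nor any regularity of the couplings beyond continuity plays a role.

Three questions are not settled here. The first is the case $\sigma=0$, since the individual noise is used in an essential way in Lemma \ref{lem:girsanov}. The second is that of Hamiltonians of superquadratic growth, for which \eqref{eq:H2} fails. The third is the stationary discounted equation of \cite{B}, for which the constants of Proposition \ref{prop:barrier} would have to be made independent of the horizon.

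\end{document}
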